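\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The sharp H\"older exponent for the Pohozaev identity]
{The sharp H\"older exponent for the Pohozaev identity of scalar field
equations with fractional operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35J61}
\keywords{Pohozaev identity, least energy solution, Berestycki--Lions nonlinearity}

\begin{document}
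\begin{abstract}
The equation $(1-\Delta)^\alpha u=f(u)$ in $\RN$ is considered for $N\ge2$,
$0<\alpha\le1/2$ and an odd Berestycki--Lions nonlinearity of class $C^\gamma$.
If $\gamma>(1-2\alpha)/(1+2\alpha)$, every weak solution is shown to satisfy the
Pohozaev identity, so that the mountain pass value is the least energy among all
nontrivial solutions. This exponent is proved to be optimal. For every smaller
$\gamma$, the identity can fail for positive radial solutions, and the energies of
the solutions can be unbounded from below.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the Pohozaev identity for weak solutions of
\begin{equation}\label{eq}
(1-\Delta)^\alpha u=f(u)\quad\text{in }\RN,\qquad u\in H^\alpha(\RN),
\end{equation}
where $N\ge2$ and $0<\alpha<1$. The nonlinearity is subject to the conditions of
Berestycki and Lions \cite{BL}:
\begin{enumerate}
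\item[(f1)] $f:\R\to\R$ is continuous and odd.
\item[(f2)] $-\infty<\liminf_{s\to0}f(s)/s\le\limsup_{s\to0}f(s)/s<1$.
\item[(f3)] $f(s)=o(|s|^{(N+2\alpha)/(N-2\alpha)})$ as $|s|\to\infty$.
\item[(f4)] $F(s_0)>s_0^2/2$ for some $s_0>0$, where $F(s):=\int_0^sf(t)\rd t$.
\end{enumerate}
With $\|u\|_\alpha^2:=\int(1+4\pi^2|\xi|^2)^\alpha|\hat u|^2\rd\xi$, the solutions
are the critical points of $I(u):=\frac12\|u\|_\alpha^2-\int F(u)\rd x$.
The Pohozaev identity is $P(u)=0$, where
\[
P(u):=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}I(u(e^{-t}\cdot))
=\frac{N-2\alpha}2\|u\|_\alpha^2
+\alpha\int_{\RN}(1+4\pi^2|\xi|^2)^{\alpha-1}|\hat u|^2\rd\xi-N\int_{\RN}F(u)\rd x .
\]
We denote by $c_{\rm MP}$ the infimum of $\max I$ over the paths in $H^\alpha(\RN)$
that join $0$ to $\{I<0\}$.

Our starting point is the main theorem of Ikoma \cite[Theorem 1.1]{I1}. Under
(f1)--(f4), it provides infinitely many solutions with $P=0$ and shows that
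\begin{equation}\label{ikoma}
0<c_{\rm MP}=\min\{I(u)\mid u\ne0,\ I'(u)=0,\ P(u)=0\}.
\end{equation}
It also shows that all solutions satisfy $P=0$ when $\alpha>1/2$ or $f$ is locally
Lipschitz. The general case is left open in \cite[Remark 1.2]{I1}; see also
\cite{I2}. We determine the H\"older exponent of $f$ at which the answer changes.
For $0<\alpha\le1/2$ put
\[
\gamma_\alpha:=\frac{1-2\alpha}{1+2\alpha}
\]
and consider the condition
\begin{enumerate}
\item[(f5)] $f\in C^{\gamma_\alpha}_{\rm loc}(\R)$ and, for all but countably many
$s$, $f(t)-f(s)=o(|t-s|^{\gamma_\alpha})$ as $t\to s$.
\end{enumerate}
It holds if $f\in C^\gamma_{\rm loc}(\R)$ for some $\gamma>\gamma_\alpha$. When
$\alpha=1/2$ it is contained in (f1).

\begin{theorem}\label{T1}
Let $N\ge2$, $0<\alpha\le1/2$, and let $f$ satisfy {\rm(f1)--(f5)}. Then $P(u)=0$
for every solution $u$ of \eqref{eq}. Consequently
$c_{\rm MP}=\min\{I(u)\mid u\neq0,\ I'(u)=0\}$.
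\end{theorem}

Our main result is that both conclusions fail below $\gamma_\alpha$.

\begin{theorem}\label{T2}
Let $N\ge2$, $0<\alpha<1/2$ and $0<\gamma<\gamma_\alpha$.

{\rm(i)} There is a bounded $f\in C^\gamma(\R)$ satisfying {\rm(f1)--(f4)} for
which \eqref{eq} has positive radial solutions $u_n$ with $P(u_n)\to\infty$.
They are not radially decreasing.

{\rm(ii)} There is a bounded $f\in C^\gamma(\R)$ satisfying {\rm(f1)--(f4)} for
which \eqref{eq} has radial solutions $u_n$ with $I(u_n)\to-\infty$ and
$P(u_n)\to-\infty$. In particular, \eqref{eq} has no least energy solution.
\end{theorem}

\begin{remark}
(i) By Theorem \ref{T2} (ii), the constraint $P(u)=0$ cannot be removed from
\eqref{ikoma} in any class $C^\gamma$ with $\gamma<\gamma_\alpha$.

(ii) At $\gamma=\gamma_\alpha$, (f5) allows singularities such as
$|s-1|^{\gamma_\alpha}$. We do not know whether
$f\in C^{\gamma_\alpha}_{\rm loc}(\R)$ alone suffices when $\alpha<1/2$.
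\end{remark}

Let us relate these theorems to earlier work. For $(-\Delta)^\alpha$, Byeon, Kwon
and Seok \cite{BKS} obtain the identity when $f\in C^\gamma_{\rm loc}$ with
$\gamma>1-2\alpha$. The same exponent appears for Choquard equations in the work of
Cingolani, Gallo and Tanaka \cite{CGT}. In that range the solutions are of class
$C^1$, which is also what the proof in \cite{I1} needs. For $\gamma<1-2\alpha$ one
cannot expect more than $u\in C^{2\alpha/(1-\gamma)}$; see Csat\'o and Mas
\cite{CM}. Since $\gamma_\alpha<1-2\alpha$ for $\alpha<1/2$, the identity survives
the loss of differentiability, down to the regularity $C^{\alpha+1/2}$. This is
analogous to Onsager's threshold for the Euler equations \cite{CET,Is}.

We now describe the proofs. For Theorem \ref{T1} we compare $u$ with its
deformations, as Ros-Oton and Serra \cite{RS} and Ortega \cite{O} do on bounded
domains, and we localize with vector fields as in \cite{DFW,CGT}. The defect in the
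identity turns out to be the error of the trapezoidal rule for $f$.

The solutions in Theorem \ref{T2} have a bump along a large sphere. Curvature exerts
a force on this bump. We cancel it by placing many smaller bumps on its top, cancel
the forces on those by still smaller ones, and so on. Passing an error to finer
scales is the principle of convex integration \cite{DS}, and treating sharp layers
as interacting particles is familiar from dislocation models \cite{DFV}. To reach
$\gamma_\alpha$, the small bumps must be spread over a fixed fraction of the top,
along which $f(u)$ varies far more than one kind of small bump can tolerate. We
therefore use many types of bumps, with slightly different heights, all produced by
one self-similar nonlinearity.

Section \ref{S2} fixes the setting and states three lemmas, whose proofs are given
in the Appendix. Theorems \ref{T1} and \ref{T2} are proved in sections \ref{S3} and
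\ref{S4}.

\section{Setting}\label{S2}

We write $\sigma:=2\alpha$. For $0\le\tau\le1$, let
$[u]_\tau:=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\tau$ and
$\|u\|_{C^\tau}:=\|u\|_\infty+[u]_\tau$. For $\kappa\geq0$, the subordination
formula reads
\begin{equation}\label{sub}
(\kappa^2-\Delta)^\alpha u
=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty
\frac{u-e^{-\kappa^2t}e^{t\Delta}u}{t^{1+\alpha}}\rd t
=\kappa^\sigma u+\int_{\RN}(u(\cdot)-u(y))J_\kappa(\cdot-y)\rd y,
\end{equation}
where $0<J_\kappa(z)\le J_0(z)=c|z|^{-N-\sigma}$ and
$|z||\nabla J_\kappa(z)|\le CJ_0(z)$. It holds in the sense of bilinear forms, and
pointwise if $u\in C^\tau$ with $\sigma<\tau\le1$. Let $G$ be the kernel of
$(1-\Delta)^{-\alpha}$.

In the rest of this section $\sigma<1$. The bounds $G\le C|y|^{\sigma-N}$ and
$|\nabla G|\le C|y|^{\sigma-N-1}$ give
$\int|G(y+z)-G(y)||y|^\tau\rd y\le C|z|^{\sigma+\tau}$, uniformly for
$0\le\tau\le(1-\sigma)/2$. Since $G(\cdot+z)-G$ has mean zero,
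\begin{equation}\label{sch}
[G*\Psi]_{\sigma+\tau}\le C[\Psi]_\tau\qquad
\text{for }\Psi\in L^\infty(\RN),\quad 0\le\tau\le(1-\sigma)/2,
\end{equation}
with $C$ independent of $\tau$.

On the real line we use the operator
\[
Av(x):=\sigma\int_\R\frac{v(x)-v(y)}{|x-y|^{1+\sigma}}\rd y
=C_\sigma(-\partial_x^2)^\alpha v(x).
\]
It is the convolution of $v'$ with the odd kernel
$\operatorname{sgn}(x)|x|^{-\sigma}$. For the ramp
$\Phi(x):=\min\{\max\{x,0\},1\}$,
\[
A\Phi(x)=\phi(x):=\frac{|x|^{1-\sigma}-|x-1|^{1-\sigma}}{1-\sigma}.
\]
We have $\phi(1-x)=-\phi(x)$. Moreover, $\phi$ is increasing on $[0,1]$, and
positive and decreasing on $[1,\infty)$.

We recall the interior estimates for a bounded function $v$ on an open interval,
which follow from \cite[Propositions 2.8 and 2.9]{Si} by a cut-off. For
$\tau<\sigma$, the $C^\tau$ norm of $v$ on a compact subinterval is at most
$C(\|v\|_{L^\infty(\R)}+\sup|Av|)$. If $Av\in C^\tau_{\rm loc}$ with $0<\tau<1$ and
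$\tau+\sigma\ne1$, then $v\in C^{\tau+\sigma}_{\rm loc}$.

For $0<\kappa\le1$ put $L:=C_\sigma(\kappa^2-\Delta)^\alpha$. Far from the origin,
$L$ acts on radial functions almost as $A$ does.

\begin{lemma}\label{Lrad}
Let $\sigma<\theta<1$, let $u\in C^\theta(\RN)$ be radial, and put
$U(r):=u(r\mathbf e_1)$ for $r\in\R$. Then $h(r):=Lu(r\mathbf e_1)-AU(r)$ satisfies
\[
|h(r)|+|h'(r)|\le C\kappa^\sigma\|u\|_\infty+Cr^{-\alpha}\|u\|_{C^\theta}
\quad\text{for }r\ge1,\qquad C=C(N,\alpha,\theta).
\]
\end{lemma}

The next lemma collects standard facts on the double obstacle problem.

\begin{lemma}\label{Lobs}
Let $k>0$ and let $\Psi\in L^\infty(\RN)$ have compact support. Let $\un u<\ov u$ be
bounded Lipschitz functions with $\un u\le0\le\ov u$ outside a ball. Let
$u=\mathcal O(\Psi,\un u,\ov u)$ be the minimizer of
$\frac12\langle(L+k)v,v\rangle-\int\Psi v$ over
$\{v\in H^\alpha(\RN)\mid\un u\le v\le\ov u\}$.

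{\rm(i)} $\mathcal O$ is continuous for the supremum norms, and $u$ is radial if the
data are.

{\rm(ii)} $[u]_{\sigma+\tau}\le[\un u]_{\sigma+\tau}+[\ov u]_{\sigma+\tau}
+C_{\kappa,k}\|\Psi\|_{C^\tau}$ for $0\le\tau\le\min\{\sigma,(1-\sigma)/2\}$.

{\rm(iii)} If $\Psi$ is H\"older continuous, then $(L+k)u\le\Psi$ at each point of
$\{u>\un u\}$, and $(L+k)u\ge\Psi$ at each point of $\{u<\ov u\}$.
\end{lemma}

The last lemma arranges $m$ mutually attracting intervals so that each feels only a
small net force.

\begin{lemma}\label{Lchain}
There are $c,C>0$ depending only on $\sigma$ with the following property. For
$m\ge2$, $D\ge C$ and $w_1,\dots,w_m\in[1/2,3]$, there are intervals
$I_n=[x_n,x_n+w_n]\subset[0,CDm]$ with $0=x_1<\dots<x_m$, depending continuously on
$(w_n)$, whose mutual distances are at least $cD$, and such that
$E_n:=\sum_{i\ne n}A\one_{I_i}$ satisfies $|E_n(x_n+w_n)-E_n(x_n)|\le1/m$.
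\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $u$ solve \eqref{eq}. By the Br\'ezis--Kato type result
\cite[Proposition 3.5]{I1}, $u\in L^p(\RN)$ for all $p\in[2,\infty)$. The same then
holds for $f(u)$, so $u=G*f(u)$ is bounded and uniformly continuous.

\medskip\noindent{\bf Step 1:} {\sl $u\in H^1(\RN)$ if $\alpha=1/2$, and
$u\in C^{\alpha+1/2}(\RN)$ if $\alpha<1/2$.}\medskip

The first claim follows from $f(u)\in L^2(\RN)$. For the second, put $\tau_0:=0$ and
$\tau_{n+1}:=\sigma+\gamma_\alpha\tau_n$. Then $\tau_n\uparrow\alpha+1/2$ and
$\gamma_\alpha\tau_n\le(1-\sigma)/2$. By \eqref{sch},
$[u]_{\tau_{n+1}}\le C[u]_{\tau_n}^{\gamma_\alpha}$ with $C$ independent of $n$.
As $\gamma_\alpha<1$, these seminorms stay bounded, and we let $n\to\infty$.

\medskip\noindent{\bf Step 2:} {\sl Let $\varphi_t$ be the flow of
$X\in C_0^\infty(\RN,\RN)$ and $u_t:=u\circ\varphi_{-t}$. Then
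$I(u_t)-I(u)=o(t)$.}\medskip

Put $j_t:=\det D\varphi_t$ and
$J^t(x,y):=J_1(\varphi_t(x)-\varphi_t(y))j_t(x)j_t(y)$. A change of variables gives
\begin{equation}\label{Iut}
I(u_t)=\frac14\iint(u(x)-u(y))^2J^t(x,y)\rd x\rd y
+\int\Big(\frac{u^2}2-F(u)\Big)j_t\rd x .
\end{equation}
We have $|j_t-1|\le C|t|$ and $|J^t(x,y)-J_1(x-y)|\le C|t|J_0(x-y)$. Hence the same
change of variables yields
\[
|I'(u_t)v|=|I'(u_t)v-I'(u)(v\circ\varphi_t)|\le C|t|\|v\|_\alpha .
\]
Since $u_t\to u$ in $H^\alpha(\RN)$, the first term on the right of the identity
\[
I(u_t)-I(u)=\frac12\big(I'(u_t)+I'(u)\big)(u_t-u)-\int\mathcal R_t\rd x,\qquad
\mathcal R_t:=F(u_t)-F(u)-\frac{f(u_t)+f(u)}2(u_t-u),
\]
is $o(t)$. The function $\mathcal R_t$ is supported in a fixed compact set, and
\[
|\mathcal R_t|\le2|u_t-u|\max_{|s-u|\le|u_t-u|}|f(s)-f(u)|.
\]
If $\alpha=1/2$, then $\|u_t-u\|_{L^1}=O(t)$ and the maximum tends to $0$ uniformly,
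so $\int\mathcal R_t=o(t)$.

Let $\alpha<1/2$. Since $(\alpha+1/2)(1+\gamma_\alpha)=1$, Step 1 gives
$|\mathcal R_t|\le C|t|$. By (f5), $\mathcal R_t(x)=o(t)$ unless $u(x)$ is one of
countably many values. Almost every remaining $x$ is a density point of its level
set. At such a point Step 1 gives $u(y)-u(x)=o(|y-x|^{\alpha+1/2})$, so again
$\mathcal R_t(x)=o(t)$. Dominated convergence completes the step.

\medskip\noindent{\bf Step 3:} {\sl Conclusion.}\medskip

Differentiating \eqref{Iut} at $t=0$, we get
\begin{multline*}
\frac14\iint(u(x)-u(y))^2\Big\{(\operatorname{div}X(x)+\operatorname{div}X(y))J_1(x-y)
+\nabla J_1(x-y)\cdot(X(x)-X(y))\Big\}\rd x\rd y\\
+\int\Big(\frac{u^2}2-F(u)\Big)\operatorname{div}X\rd x=0 .
\end{multline*}
Take $X(x)=\zeta(x/n)x$, where $\zeta\in C_0^\infty(\RN)$ equals $1$ near $0$. These
fields are uniformly Lipschitz, so the identity passes to the limit $X(x)=x$. For
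this field its left side is $P(u)$. The last assertion of the theorem follows from
\eqref{ikoma}.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $0<\sigma<1$ and $0<\gamma<\gamma_\alpha$. Put
\[
\theta:=\sigma(1+\gamma),\qquad\beta:=\frac\sigma{1-\gamma},\qquad
\eta:=\frac{1+\sigma-2\beta}5 .
\]
Then $\sigma<\theta<\beta$ and $0<5\eta<1-\sigma$. The inequality $\eta>0$ is exactly
the assumption $\gamma<\gamma_\alpha$. For a small number $\ell>0$, which will be
the ratio of consecutive length scales, set
\begin{gather*}
\delta:=\ell^\beta,\quad\e:=\delta\ell^{-\sigma}=\delta^\gamma,\quad
K:=\lceil14/\e\rceil,\quad M:=\e^{-1/2}\delta^{-1},\quad D:=\ell^{-\eta},\\
\rho:=D^{-3}\delta,\quad m:=\lceil1/\rho\rceil,\quad\mu:=m\delta\ell/\e,\quad
\nu:=e^{-1/\ell},\quad a:=\nu/(2\delta).
\end{gather*}
Unless we say otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $\ell\to0$ and, like the
constants $c,C>0$, depend only on $N,\alpha,\gamma$. We write $O(\ell^\infty)$ for
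quantities, such as $\nu$ and $a$, that are smaller than every power of $\ell$.
From $\e\delta/\ell=D^5$ we get $\mu\sim D^{-2}\delta$ and
\begin{equation}\label{par}
K\delta=o(1),\quad Dm\ell=o(\e),\quad\mu=o(\e),\quad\rho^{-\sigma}=o(1/\delta),\quad
\rho+\frac1m+\frac\ell\e=o(\mu).
\end{equation}

We first build the self-similar part of the nonlinearity. Let $v_j:=1+10j\delta$ for
$0\le j\le K$, and $V:=v_K=1+o(1)$.

\begin{lemma}\label{Lg}
For small $\ell$ there is $g\in C^\gamma([0,V])$ with $|g|\le M\phi(1)$ and
$g=M\phi$ on $[0,1]$ such that, for $0\le j<K$:

{\rm(i)} $g$ is affine on $[v_j,v_j+\nu]$, and
$g(v_j+\nu+\delta s)=j+\e g(s)$ for $s\in[0,V]$;

{\rm(ii)} $g\ge-\e M\phi(1)$ on $[v_j,v_j+3\delta]$, $g\ge1/(9\delta)$ on
$[v_j+3\delta,v_{j+1}]$, and $g(v_{j+1})=1/(8\delta)$;

{\rm(iii)} $\int_0^{v_j}g=jv_j$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the closed nonempty set of $g\in C([0,V])$ with
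$|g|\le M\phi(1)$, $g(0)=M\phi(0)$, $g(V)=1/(8\delta)$ and $\int_0^Vg=KV$. For
$g\in\mathcal G$ define a continuous function $\tilde g$ as follows. It equals $M\phi$
on $[0,1]$. On the \emph{copy} $v_j+\nu+\delta[0,V]$ it is given by
$\tilde g(v_j+\nu+\delta s)=j+\e g(s)$. On $[v_j+3\delta,v_{j+1}]$ it is $1/(8\delta)$
plus a tent function of height $e_j\in\R$ vanishing at the endpoints. It is affine on
the remaining intervals.

The integral of $\tilde g$ over the copy is $\delta V(j+\e K)=o(1)$. So for $e_j=0$
its integral over $[v_j,v_{j+1}]$ is $\frac18+\frac78+o(1)$, and this number does
not depend on $g$. As $(j+1)v_{j+1}-jv_j=1+o(1)$, we can fix $e_j=o(1/\delta)$,
independent of $g$, so that $\int_0^{v_j}\tilde g=jv_j$ for all $j\le K$. Then
$g\mapsto\tilde g$ is a contraction of $\mathcal G$, and its fixed point satisfies
(i)--(iii).

Outside the interiors of the copies, $g$ is of class $C^{1-\sigma}$, and
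$\gamma<1-\sigma$. Hence $|g(s)-g(t)|/|s-t|^\gamma$ is bounded for $t\in\{0,V\}$.
By (i) it is bounded when $s$ lies in a copy and $t$ is an endpoint of that copy. It
is therefore bounded over all pairs that do not lie in a common copy. For a pair in a
common copy, the magnification in (i) preserves the quotient because
$\e=\delta^\gamma$. After finitely many magnifications we are in the previous case.
\end{proof}

We consider odd bounded functions $f_0\in C^\gamma(\R)$ with the following property.
\begin{enumerate}
\item[(Z1)] $f_0(a+s)=g(\min\{s,V\})$ for $s\ge0$. On $[-a,a]$, $f_0$ is Lipschitz
and $|f_0|\le M\phi(1)$. For some $k>0$ and $a_0\in(0,a]$, $f_0(s)=-ks$ on
$[-a_0,a_0]$.
\end{enumerate}
Away from the sphere, the solution will be confined by two barriers
$\un z,\ov z:\R\to[-a,a]$. Fix Lipschitz functions $\un\psi,\ov\psi\ge0$, independent
of $\ell$, such that $\ov\psi=2$ on $[-1,4]$,
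$\operatorname{supp}\ov\psi\subset[-5,5]$, $\max\un\psi=1$ and
$\operatorname{supp}\un\psi\subset[1/8,3/8]$. We require:
\begin{enumerate}
\item[(Z2)] $\un z<\ov z$ are Lipschitz and have limits at $-\infty$. On $[-5,5]$,
$\un z=-a$ and $\ov z=a$. Near $+\infty$, $-a_0\le\un z\le0\le\ov z\le a_0$.
\item[(Z3)] For some $\lambda_0>0$, $A(\ov z+\ov\psi)\ge f_0(\ov z)+\lambda_0$ on
$\{\ov z<a\}$ and $A(\un z+\un\psi)\le f_0(\un z)-\lambda_0$ on $\{\un z>-a\}$.
\end{enumerate}
Given $R$, we regard radial functions of $X\in\RN$ as functions of $x=|X|-R$.

\begin{proposition}\label{Pmain}
Let $\ell$ be small, depending only on $N,\alpha,\gamma$, and assume
{\rm(Z1)--(Z3)}. For every sufficiently small $\kappa$ there is $R_0$ such that, for
all $R\ge R_0$, the equation $Lu=f_0(u)$ has a radial solution
$u\in H^\alpha(\RN)\cap C^\theta(\RN)$ with $-a\le u\le a+v_1+\nu+\delta V$.
Moreover, for some $w=1+o(1)$,
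\[
u\ge1\quad\text{for }x\in[\rho,w-\rho],\qquad
\un z\le u\le\ov z\quad\text{for }x\notin[-\rho,w+\rho].
\]
\end{proposition}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F_0(s):=\int_0^sf_0$ and $f:=f_0/(C_\sigma\kappa^\sigma)$. Since
$F_0(a+v_1)=1+o(1)$, $f$ satisfies (f1)--(f4) for small $\kappa$. If $Lu=f_0(u)$,
then $\tilde u:=u(\cdot/\kappa)$ solves \eqref{eq}. With
$\kappa':=\kappa^{N-\sigma}/C_\sigma$ we have
\begin{equation}\label{IP}
I(\tilde u)=\kappa'\int\Big(\frac12f_0(u)u-F_0(u)\Big),\qquad
\kappa'\Big(\frac{N-\sigma}2\langle Lu,u\rangle-N\int F_0(u)\Big)
\le P(\tilde u)\le NI(\tilde u).
\end{equation}

(i) Take $f_0$ linear on $[-a,a]$, $a_0=a$, $\un z\equiv-a$ and $\ov z\equiv a$, so
that (Z3) is void. Let $u$ be given by Proposition \ref{Pmain}. Testing the equation
with the negative part of $u$ gives $u\ge0$. At a zero of $u$ we would have
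$Lu<0=f_0(u)$, so $u>0$. As $u\le a$ at the origin of $\RN$, $u$ is not radially
decreasing.

By Lemma \ref{Lg} and $\delta\e M=o(1)$, we have $F_0\le1+o(1)$ on the range of $u$.
Also $F_0\le0$ on $[-a,a]$. Thus $\int F_0(u)\le(1+o(1))|\partial B_R|$ for large $R$.
Next we use
\[
\langle Lu,u\rangle\ge\frac{C_\sigma}2\iint(u(X)-u(X'))^2J_0(X-X')\rd X\rd X'
\]
and keep only the pairs with one point in $\{\rho\le x\le w-\rho\}$ and the other
outside $\{-\rho\le x\le w+\rho\}$. As $R\to\infty$ these shells become slabs, and
integrating $C_\sigma J_0$ over hyperplanes gives the kernel of $A$. So for large $R$
\[
\frac{\langle Lu,u\rangle}{|\partial B_R|}\ge(1-o(1))\int_\rho^{w-\rho}
\big((x+\rho)^{-\sigma}+(w+\rho-x)^{-\sigma}\big)\rd x=\frac2{1-\sigma}+o(1).
\]
Since $(N-\sigma)/(1-\sigma)>N$, \eqref{IP} gives
$P(\tilde u)\ge c\kappa'R^{N-1}$ when $\ell$ is small. We let $R\to\infty$.

(ii) Here $\ell$ is fixed and constants may depend on it, while $o(\cdot)$ refers to
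a new parameter $Z\to\infty$. Put
\[
\lambda:=aZ^{-\sigma},\quad\tau:=Z^{-2-\sigma},\quad a_0:=e^{-Z},\quad Z_1:=e^{Z^2}.
\]
Let $f_0(s):=\lambda\phi(s/a)+\tau$ on $[a_0,a-a_0]$, and let $f_0$ be affine on
$[0,a_0]$ and on $[a-a_0,a]$. Then (Z1) holds. With
$\Theta(x):=a(\sqrt Z/|x|)^{(1-\sigma)/2}$, define
\[
\un z(x):=-a+(a-a_0)\Phi\Big(\frac xZ-1\Big),\qquad
\ov z(x):=\min\Big\{a,\ \frac{a_0}2+\Theta(x)
-\Big(a-\frac{a_0}2\Big)\Phi\Big(-\frac{x+Z_1}Z\Big)\Big\}.
\]
We have $\Theta\le a_0/2$ for $|x|\ge Z_1$, and (Z2) holds. We now check (Z3) for
large $Z$.

Where $\un z>-a$, we have $y:=x/Z-1>0$, $A\un z=\lambda\phi(y)+o(\tau)$ and
$f_0(\un z)\ge\lambda\phi(\min\{y,1\})-2\tau$. For $y\le2$ the required inequality
follows from $A\un\psi\le-cZ^{-1-\sigma}$. For $y\ge2$ it follows from
$A\un\psi\le0$ and $\phi(y)\le\phi(2)<\phi(1)$.

Where $\ov z<a$, we have $|x|\ge\sqrt Z$, and $\ov z$ is touched from above by the
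second entry of the minimum. The composition formula for Riesz kernels gives
$A\Theta=c\Theta|x|^{-\sigma}$ with $c>0$. Hence
$A\Theta\ge c\sqrt Z|x|^{-1-\sigma}\ge2|A\ov\psi|$ there. With $y:=-(x+Z_1)/Z$ we get
\[
A(\ov z+\ov\psi)\ge\tfrac12A\Theta-(a-a_0/2)Z^{-\sigma}\phi(y).
\]
If $y\ge0$, then $-a+a_0\le\ov z\le a_0$ and $\ov z=-a\Phi(y)+O(a_0)$. Thus
$f_0(\ov z)\le-\lambda\phi(\min\{y,1\})-\tau/2$, which suffices. If $y<0$, then
$\phi(y)<0$ and $\ov z\ge a_0/2$, and there are two cases. If $\ov z\le a/4$, then
$f_0(\ov z)\le-c\lambda$. Otherwise $|x|\le C\sqrt Z$, so that
$A\Theta\ge cZ^{-\sigma/2}$, whereas $f_0(\ov z)\le C\lambda$. This proves (Z3).

Let $u$ be given by Proposition \ref{Pmain} and $B:=B_{R-2Z_1}$. The first integrand
in \eqref{IP} is bounded and vanishes for $x\ge Z_1$. In $B$ we have $|u+a|\le2a_0$.
Therefore $F_0(u)=a\tau+O(a_0)$ in $B$ and, by \eqref{sub},
\[
\int_Bf_0(u)u=-a\int_BLu+O(a_0)|B|=O(\kappa^\sigma+a_0)|B|+O(R^{N-\sigma}).
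\]
Fix $Z$ large and then $\kappa$ small. Then $I(\tilde u)\le-\kappa'a\tau|B|/2$ for
large $R$, and \eqref{IP} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Fix $Q\in\mathbf N$. We construct an approximate solution with bumps of generations
$0,\dots,Q$, with estimates independent of $Q$. Replace $f_0$ on $[a,a+V]$ by a
piecewise linear interpolant. The resulting function $f_Q$ is Lipschitz on
$[-a,a+V]$, and we may assume that $[f_Q]_\gamma\le3[f_0]_\gamma$ and
$\|f_Q-f_0\|_\infty\le\nu\e^Q$.

\medskip\noindent{\bf Step 1:} {\sl The positions of the bumps.}\medskip

A \emph{bump} $b$ is a vertex of the following finite tree. It has a generation
$q=q_b$ and a type $j=j_b\in\{1,\dots,K-1\}$. The root has generation $0$ and type
$1$. A bump of generation $q<Q$ has, for each sign $\pm$ and each integer
$i\in[12/\e,13/\e]$, a \emph{cluster} $(\pm,i)$ of $m$ ordered children of type $i$.

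The unknown parameters are $w=w_b\in[1/2,3]$ for every $b$, and $t_b\in[-1,1]$ for
$q_b<Q$. They range over a compact box $\mathcal P$. Each bump also has a target
width $\omega_b\in[1,2]$, a base level $s_b$ and a constant $\Lambda_b$. For the root
these are $1$, $a$ and $0$. For a child $b'$ of $b$ in a cluster $(\pm,i)$ they are
\[
\omega_{b'}:=\omega^\pm:=\frac{3\mp t_b}2,\qquad
s_{b'}:=s_b+\delta^q(v_j+\nu),\qquad\Lambda_{b'}:=\Lambda_b+\e^qj .
\]

We attach to $b$ an interval $x_b+\ell^q[0,w]$, with $x_b=0$ for the root. In the
\emph{$b$-coordinate}, $x$ stands for the point $x_b+\ell^qx$. In this coordinate put
$\Omega_b:=[-1,w+1]$ and $\Omega_b':=[-1/2,w+1/2]$. The intervals of a cluster of
generation $q$ are arranged as in Lemma \ref{Lchain}, up to a translation and the
factor $\ell^q$. Let $\Sigma_b$ be the union of the other intervals of the cluster of
$b$, in the $b$-coordinate; it is empty for the root. Then
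$E_b:=v_jA\one_{\Sigma_b}$ satisfies
\begin{equation}\label{E}
\|E_b\|_{C^1(\Omega_b')}=O(D^{-\sigma}),\qquad |E_b(w)-E_b(0)|\le2/m=o(\mu).
\end{equation}

It remains to place the clusters of children of $b$. Put $d:=15^{-1/\sigma}/4$ and
\[
T_b(x):=v_j\big(x^{-\sigma}+(w-x)^{-\sigma}-w^{-\sigma}\big)+E_b(x)-E_b(0).
\]
On $[4d,1/8]$ we have $c\le-T_b'\le C$, with $T_b(4d)>14$ and $T_b(1/8)<11$. The same
holds for $T_b(w-\cdot)$. Hence there are unique $y_i^-\in[4d,1/8]$ and
$y_i^+\in[w-1/8,w-4d]$ with
\begin{equation}\label{y}
T_b(y_i^\pm)=\e\big(i-(\omega^\pm)^{-\sigma}\big),
\end{equation}
and $y_i^+=w-y_i^-+o(1)$. We let the cluster $(\pm,i)$ begin at $y_i^\pm$. In the
$b$-coordinate its length is $O(Dm\ell)=o(\e)$, so different clusters are at distance
at least $c\e$. All positions depend continuously on the parameters.

\medskip\noindent{\bf Step 2:} {\sl An obstacle problem and a fixed point.}\medskip

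Let $r_0:=M^{-1/\sigma}$, $r_1:=(100\delta^2\phi(1))^{1/\sigma}$ and
$\xi_n:=\frac\rho2(1+\frac nK)$. By \eqref{par}, $r_0=o(\rho)$ and $r_1=o(\rho/K)$.
The left edge of a bump of type $j$ will lie between
\[
\ov B_j(x):=(v_j+\nu)\Phi\Big(\frac x{r_0}+3\Big),\qquad
\un B_j(x):=-2a+(1+2a)\Phi\Big(\frac x{r_0}-2\Big)
+10\delta\sum_{n=0}^{j-1}\Phi\Big(\frac{x-\xi_n}{r_1}\Big).
\]
Note that $\un B_j<\ov B_j$. The pair $(\un B_j,\ov B_j)$ equals $(-2a,0)$ for
$x\le-3r_0$ and $(v_j,v_j+\nu)$ for $x\ge\rho$. Writing each summand in its own
coordinate, define the radial obstacles
\[
\ov u:=\ov z+\sum_b\delta^{q_b}\ov B_{j_b}(\min\{x,w_b-x\}),\qquad
\un u:=\un z+\sum_b\delta^{q_b}\big(2a+\un B_{j_b}(\min\{x,w_b-x\})\big).
\]
For a radial function $u$ put
\[
U_b(x):=\delta^{-q}\big(u((R+x_b+\ell^qx)\mathbf e_1)-s_b\big),\qquad x\in\R .
\]
Since $2a\delta=\nu$, this normalization turns the obstacles on $\Omega_b$ into
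$\ov B_j(\min\{x,w-x\})$ and $\un B_j(\min\{x,w-x\})$, plus the terms of the
descendants of $b$. The latter sum to at most $\delta V$. In particular
$\un u<\ov u$.

Let $0\le\chi\le1$ be smooth, even and nonincreasing in $|x|$, with $\chi=1$ on
$[-4r_0,4r_0]$ and support in $[-5r_0,5r_0]$. Let $c_0:=\sigma9^{-1-\sigma}$. For
$\un u\le u\le\ov u$ define
\[
c_b^-:=c_0M\Big(4-\frac1{r_0}\int_{-4r_0}^{4r_0}U_b\rd x\Big),\qquad
p_b^-:=-c_b^-\int\chi'U_b\rd x,
\]
and define $c_b^+,p_b^+$ in the same way from $U_b(w-\cdot)$. Then
$|c_b^\pm|\le CM$. The obstacles give $-\int\chi'U_b\ge1$, and likewise at the right
edge, so $p_b^\pm=0$ implies $c_b^\pm=0$. Put
\[
\Xi:=\sum_b\e^{q_b}\big(c_b^-\chi(x)+c_b^+\chi(x-w_b)\big),
\]
again with each summand in its own coordinate.

We define a map on
$\mathcal P\times\{u\in C(\ov{B_{2R}})\mid u\text{ radial},\ |u|\le3\}$. First
truncate $u$ between $\un u$ and $\ov u$, and compute $p_b^\pm$ and
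$\Psi:=(f_Q(u)+ku+\Xi)\one_{B_{2R}}$ from the truncated function. The new function is
the restriction of $\mathcal O(\Psi,\un u,\ov u)$. The new parameters are the
projections of
\begin{equation}\label{upd}
w_b+(p_b^++p_b^-)\ \text{ onto }[1/2,3],\qquad
t_b-(p_b^+-p_b^-)\ \text{ onto }[-1,1].
\end{equation}
By Lemma \ref{Lobs} this self-map is continuous and compact, so Schauder's theorem
gives a fixed point. From now on we use these parameters and
$u=\mathcal O(\Psi,\un u,\ov u)$. For large $R$, (Z1) and (Z2) show that
$\Psi=f_Q(u)+ku+\Xi$ on all of $\RN$.

The terms of generation $q$ in $\un u$ and $\ov u$ have disjoint supports, and their
sum has $C^\theta$ norm at most $C_\ell\,\ell^{(\beta-\theta)q}$. The same bound
holds in $C^{\theta-\sigma}$ for the terms of $\Xi$. Apply Lemma \ref{Lobs} (ii) with
$\tau=0$ and then with $\tau=\gamma\sigma=\theta-\sigma$. It shows that
$\|u\|_{C^\theta}$ is bounded independently of $Q$ and $R$. We choose $\kappa$ small
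and then $R\ge\nu^{-1/\sigma}$ large, independently of $Q$. By Lemma \ref{Lrad},
\begin{equation}\label{h}
Lu((R+x)\mathbf e_1)=AU_{\rm root}(x)+h(x),\qquad
|h|+|h'|\le\nu\quad\text{on }[-5,5].
\end{equation}
We must show that $u$ touches neither obstacle and that $c_b^\pm=0$ for $q_b<Q$.

\medskip\noindent{\bf Step 3:} {\sl The equation as seen from one bump.}\medskip

Put $g_b(s):=\e^{-q}(f_Q(s_b+\delta^qs)-\Lambda_b)$. By (Z1) and Lemma \ref{Lg},
up to errors of size at most $\nu$,
\begin{equation}\label{gb}
g_b=g\ \text{ on }[0,V],\qquad M\phi(0)\le g_b\le CM/\e\ \text{ on }[-2a,0],\qquad
g_b(-2a)\ge M .
\end{equation}
Let $W_b:=U_b\one_{\Omega_b}$. The bump $b$ has $O(m/\e)$ children, each of height
$O(\delta)$ and width $O(\ell)$. Hence
\begin{equation}\label{L1}
\|W_b-v_j\one_{[0,w]}\|_{L^1}=O(\rho+\mu)=O(\mu).
\end{equation}
Define the external field $S_b$ on $\Omega_b'$, in the $b$-coordinate, by
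\begin{equation}\label{Sdef}
\e^{-q}(Lu-\Lambda_b)=AW_b+S_b .
\end{equation}
We claim that
\begin{equation}\label{S}
(S_b-E_b)'=o(\mu)\ \text{ on }\Omega_b',\qquad\text{and hence}\qquad
S_b(w)-S_b(0)=o(\mu).
\end{equation}
Indeed, by \eqref{h} and $\ell\le\e$,
\[
|(S_b-E_b)'|\le\nu+C\int_{\R\setminus\Omega_b}
\frac{|U_b-v_j\one_{\Sigma_b}|}{|y|^{2+\sigma}}\rd y .
\]
For the root, $|U_b|\le2a$ on $[-R,\infty)\setminus\Omega_b$, so both $S_b$ and
$S_b'$ are $O(\ell^\infty)$.

Let $q\ge1$. By \eqref{L1}, the sets $\Omega_{\tilde b}$ of the other members
$\tilde b$ of the cluster contribute $O(\mu D^{-2-\sigma})$. On the rest of
$\{|y|\le c\e/\ell\}\setminus\Omega_b$ we have $|U_b|\le2a$. Finally,
\[
|U_b(y)|\le C\delta^{1-n}\quad\text{for }|y|\le c\ell^{-n},\ n\ge1 .
\]
For $n>q$ this is trivial. For $n\le q$, these points lie in the part
$[3d,w_{\hat b}-3d]$ of the $n$-th ancestor $\hat b$, in its coordinate. There both
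$u$ and $s_b$ lie in an interval of length $3\delta^{q-n+1}$. So $\{|y|\ge c\e/\ell\}$
contributes at most
\[
C(\ell/\e)^{1+\sigma}+C\sum_{n\ge1}\delta^{-n}\ell^{n(1+\sigma)}=O(\ell/\e).
\]
Now \eqref{par} and \eqref{E} give \eqref{S}.

We shall prove by induction on the generation that
\begin{equation}\label{lev}
S_b=j-\omega_b^{-\sigma}+o(1)\quad\text{on }\Omega_b' .
\end{equation}
We have just seen this for the root, where $j=\omega_b=1$.

\medskip\noindent{\bf Step 4:} {\sl If \eqref{lev} holds, then $\un u<u<\ov u$ at
every point of $\Omega_b'$ outside the sets $\Omega'_{b'}$ of the children of $b$.}
\medskip

Let $x$ be such a point. The two edges are treated alike, so let $x\le w/2$.
Suppose that $u=\ov u$ at $x$, and let $\ov W$ be defined as $W_b$ with $\ov u$ in
place of $u$. Then
\[
AW_b(x)=A\ov W(x)+\Gamma,\qquad
\Gamma:=\sigma\int(\ov W-W_b)(y)|x-y|^{-1-\sigma}\rd y\ge0 .
\]
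We have $A\ov W(x)=A\ov B_j(x)+O(1)$, since the descendants contribute
$O(\delta\ell^{-\sigma})$ and the other edge is at distance at least $1/5$. If
$\chi(x)\ne0$, then $\int_{-4r_0}^{4r_0}\ov B_j\ge6r_0$ gives
$\Gamma\ge c_b^-+2c_0M$. Thus $\Gamma\ge(c_b^-+2c_0M)\chi(x)$ in any case. By Lemma
\ref{Lobs} (iii), $AW_b+S_b\le g_b(W_b)+c_b^-\chi$ at $x$. Therefore
\begin{equation}\label{up}
A\ov B_j(x)+2c_0M\chi(x)+j-C\le g_b(\ov B_j(x)).
\end{equation}
Since $\int_{-4r_0}^{4r_0}\un B_j\le2r_0$, a contact with $\un u$ gives in the same way
\begin{equation}\label{low}
A\un B_j(x)-2c_0M\chi(x)+j+C\ge g_b(\un B_j(x)).
\end{equation}
We show that both are impossible, using \eqref{gb}, $j=o(1/\delta)$ and
$1/\delta=o(M)$.

For \eqref{up} put $y:=x/r_0+3$, so that $A\ov B_j(x)=(1+o(1))M\phi(y)$.
\begin{itemize}
\item If $y\le-1$, the right side is $M\phi(0)+o(1)$, while
$\phi(y)\ge\phi(-1)>\phi(0)$.
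\item If $|y|\le1$, the right side is at most $M\phi(y)+o(M)$, while $\chi(x)=1$.
\item If $y\ge1$, the right side is $j-\e M\phi(1)+o(1)$, while $\phi(y)>0$ and
$\e M\to\infty$.
\end{itemize}

For \eqref{low}, first let $x\le\rho/2$ and $y:=x/r_0-2$. Then
$A\un B_j(x)\le(1+2a)M\phi(y)$.
\begin{itemize}
\item If $y\le0$, the right side is at least $M-\nu$, while $\phi(y)<0$.
\item If $0\le y\le2$, the right side is at least $M\phi(y)-o(M)$, while $\chi(x)=1$.
\item If $y\ge2$, the right side is $M\phi(1)+o(1)$, while
$\phi(y)\le\phi(2)<\phi(1)$.
\end{itemize}
Now let $x\ge\rho/2$. Let $n\le j-1$ be the largest index with $\xi_n\le x$, and put
$y:=(x-\xi_n)/r_1$. Then $\un B_j(x)=v_n+10\delta\Phi(y)$. The ramps to the right of
the $n$-th one contribute negatively to $A\un B_j(x)$. Those to its left contribute
at most
\[
C\rho^{-\sigma}+C\delta\sum_{l=1}^K(l\rho/K)^{-\sigma}\le C\rho^{-\sigma}=o(1/\delta).
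\]
Hence the left side of \eqref{low} is at most
$\phi(y)/(10\delta\phi(1))+o(1/\delta)$. By Lemma \ref{Lg} (ii), the right side is at
least $-o(1/\delta)$ if $y\le3/10$, and at least $1/(9\delta)-\nu$ if $y\ge3/10$.
Since $\phi(3/10)<0$ and $\phi\le\phi(1)$, both cases are contradictory.

\medskip\noindent{\bf Step 5:} {\sl Put
$\cD_b(x):=\sigma\int_{3d}^{w-3d}(W_b(y)-v_j)|x-y|^{-1-\sigma}\rd y$.
If \eqref{lev} holds, then}
\begin{equation}\label{force}
\begin{aligned}
p_b^-&=v_j\big(v_jw^{-\sigma}+S_b(0)-\cD_b(0)-j\big)+o(\mu),\\
p_b^+&=v_j\big(v_jw^{-\sigma}+S_b(w)-\cD_b(w)-j\big)+o(\mu).
\end{aligned}
\end{equation}

We prove the first formula; the second follows by reflection. Let
$Y_0:=v_j\one_{(0,\infty)}$. Let $Y:=W_b$ on $(-3d,3d)$ and $Y:=Y_0$ elsewhere. Then
$|Y-Y_0|\le2a$ for $|x|\ge\rho$. By Step 4,
\begin{equation}\label{Y}
AY+\hat S=g_b(Y)+c_b^-\chi\quad\text{on }(-3d,3d),\qquad\hat S:=S_b+A(W_b-Y).
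\end{equation}
For $|x|\le5d/2$ we have $|\hat S|\le CK$ and $|\hat S'|\le C$. Also
\[
\hat S(0)=S_b(0)+v_jw^{-\sigma}-\cD_b(0)+O(\rho).
\]
As $g_b$ is Lipschitz, iterating the interior estimates gives
$Y\in C^1((-3d,3d))$.

Fix $\zeta\in C_0^\infty((-2d,2d))$ with $\zeta=1$ on $[-d,d]$, and multiply
\eqref{Y} by $\zeta Y'$. Integration by parts and Lemma \ref{Lg} (iii) give
\[
\int\zeta g_b(Y)Y'=jv_j+O(\ell^\infty),\qquad
\int\zeta\hat SY'=v_j\hat S(0)+O(\rho),\qquad c_b^-\int\chi Y'=p_b^- .
\]
Since $\rho=o(\mu)$, it remains to show that
$\mathcal B(Y):=\int\zeta Y'AY=O(\ell^\infty)$. Integrating by parts and
symmetrizing (cf.\ \cite{DFW}), we find
\[
\mathcal B(Y)=-\frac\sigma4\iint\frac{(Y(x)-Y(y))^2}{|x-y|^{1+\sigma}}
\Big\{\zeta'(x)+\zeta'(y)-(1+\sigma)\frac{\zeta(x)-\zeta(y)}{x-y}\Big\}\rd x\rd y .
\]
The expression in braces is bounded, and it vanishes unless $x$ or $y$ lies in
$(-2d,2d)$.

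Put $Y_2:=(1-\zeta(2\,\cdot))(Y-Y_0)$ and $Y_1:=Y-Y_2$. Then $Y_1'$ is supported in
$[-d,d]$. So $\mathcal B(Y_1)=\int Y_1'AY_1=0$, because the kernel
$\operatorname{sgn}(x)|x|^{-\sigma}$ is odd. By \eqref{gb}, \eqref{Y} and the
interior estimates, $Y_1$ and $Y_2$ are $O(M/\e)$ in $C^{3\sigma/4}([-9d/4,9d/4])$.
Since $\|Y_2\|_\infty=O(\ell^\infty)$, interpolation shows that $Y_2$ is
$O(\ell^\infty)$ in $C^{2\sigma/3}$ on this interval. As $2\sigma/3>\sigma/2$, the
double integral gives $\mathcal B(Y)-\mathcal B(Y_1)=O(\ell^\infty)$.

\medskip\noindent{\bf Step 6:} {\sl Every bump satisfies \eqref{lev},
$p_b^++p_b^-=0$ and $w_b=\omega_b+o(1)$.}\medskip

Assume \eqref{lev} for $b$. By \eqref{L1}, $\cD_b(0)$ and $\cD_b(w)$ are $O(\mu)$.
Thus \eqref{force} gives
\[
p_b^++p_b^-=2(w^{-\sigma}-\omega_b^{-\sigma})+o(1).
\]
This is positive if $w=1/2$ and negative if $w=3$. As $w$ is fixed by \eqref{upd},
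it is not an endpoint. Hence $p_b^++p_b^-=0$ and $w=\omega_b+o(1)$. Returning to
\eqref{force} and using \eqref{S}, we obtain the sharper formula
\begin{equation}\label{sharp}
S_b(x)=j-v_jw^{-\sigma}+E_b(x)-E_b(0)+O(\mu)\quad\text{on }\Omega_b' .
\end{equation}

Let $b'$ be a child of $b$ of type $i$. We work in the $b$-coordinate. Let
$\tilde W$ be $W_b$ with its values on $\Omega_{b'}$ replaced by $v_j+\nu$. Comparing
\eqref{Sdef} for $b$ and for $b'$ gives
\[
j+\e S_{b'}=S_b+A\tilde W\quad\text{on }\Omega'_{b'} .
\]
The function $\tilde W-(v_j+\nu)\one_{[0,w]}$ vanishes on $\Omega_{b'}$ and is
$O(\nu)$ within distance $cD\ell$ of it. It is $O(\delta)$ on the rest of
$[\rho,w-\rho]$, and has $L^1$ norm $O(\rho)$ outside this interval. So on
$\Omega'_{b'}$
\[
A\tilde W(x)=v_j\big(x^{-\sigma}+(w-x)^{-\sigma}\big)+O(\e D^{-\sigma}+\rho).
\]
With \eqref{sharp}, \eqref{y} and \eqref{par} we conclude that
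\[
\e S_{b'}=T_b(x)+o(\e)=\e\big(i-\omega_{b'}^{-\sigma}\big)+o(\e).
\]
This is \eqref{lev} for $b'$. The errors in \eqref{force} and \eqref{sharp} do not
involve the error in \eqref{lev} for $b$. Hence nothing accumulates along the
generations, and the induction closes.

\medskip\noindent{\bf Step 7:} {\sl $c_b^+=c_b^-=0$ whenever $q_b<Q$.}\medskip

The function $H(y):=\sigma(y^{-1-\sigma}-(w-y)^{-1-\sigma})$ is odd about $w/2$, and
$H\ge c$ on $[4d,1/8]$. By \eqref{L1} and Step 6, a child $b'$ contributes
$\delta\ell(\omega_{b'}+o(1))$ to the integral of $W_b-v_j\geq0$ over $[3d,w-3d]$.
Outside the children this integrand is at most $\nu$. Since
$\omega^--\omega^+=t_b$ and $y_i^+=w-y_i^-+o(1)$,
\[
\cD_b(0)-\cD_b(w)=\int_{3d}^{w-3d}(W_b-v_j)H\rd y
=\mu\Big(t_b\,\e\sum_iH(y_i^-)+o(1)\Big),\qquad \e\sum_iH(y_i^-)\ge c .
\]
By \eqref{force} and \eqref{S}, $p_b^+-p_b^-=v_j(\cD_b(0)-\cD_b(w))+o(\mu)$. This
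has the sign of $t_b$ if $t_b=\pm1$. As $t_b$ is fixed by \eqref{upd}, it is not an
endpoint, and $p_b^+=p_b^-$. By Step 6 both vanish, and so do $c_b^\pm$.

\medskip\noindent{\bf Step 8:} {\sl Conclusion.}\medskip

By Steps 4 and 6, there is no contact in $\Omega'_{\rm root}$. Consider a contact
point outside this shell, where the obstacles are $\un z$ and $\ov z$. If $u=a$
there, then $u\le a$ within distance $1/4$, so $Lu\ge-C>f_0(a)$. If $u=-a$, then
$Lu\le0<f_0(-a)$. Both contradict Lemma \ref{Lobs} (iii).

In the remaining cases $|x|>5$, and $u$ is touched from above by $z=\ov z+\ov\psi$ or
from below by $z=\un z+\un\psi$. For these two functions,
\[
\limsup_{R\to\infty}\big\|L[z(|\cdot|-R)]-(Az)(|\cdot|-R)\big\|_\infty
\le C\kappa^\sigma .
\]
Outside $B_{R/2}$ this follows from Lemma \ref{Lrad}. In $B_{R/2}$ it follows from
\eqref{sub}, since $z$ is Lipschitz and has a limit at $-\infty$. For small $\kappa$
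and large $R$, (Z3) therefore contradicts Lemma \ref{Lobs} (iii).

Thus $u=u_Q$ solves $Lu_Q=f_Q(u_Q)+\Xi$ in $\RN$, and $\|\Xi\|_\infty\le CM\e^Q$ by
Step 7. The functions $u_Q$ are bounded in $C^\theta(\RN)$, and $(L+k)u_Q$ is
supported in $\ov{B_{2R}}$. Along a subsequence, the widths of the root converge and
$(L+k)u_Q$ converges uniformly. So $u_Q$ converges uniformly and in $H^\alpha(\RN)$
to a solution of $Lu=f_0(u)$. The stated bounds follow from the obstacles and Step 6.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{Lrad}]
By \eqref{sub}, $(\kappa^2-\Delta)^\alpha u-(-\Delta)^\alpha u$ is a constant
multiple of $\int_0^\infty(1-e^{-\kappa^2t})e^{t\Delta}u\,t^{-1-\alpha}\rd t$. We have
$\|\nabla e^{t\Delta}u\|_\infty\le Ct^{-1/2}\|u\|_\infty$ and $\alpha<1/2$. So this
function and its gradient are bounded by $C\kappa^\sigma\|u\|_\infty$.

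It remains to treat $\kappa=0$ and $\|u\|_{C^\theta}=1$. The function
$v(t,r):=e^{t\Delta}u(r\mathbf e_1)$ is even in $r$ and solves
$v_t-v_{rr}=(N-1)v_r/r$. It satisfies $|v_r|\le Ct^{(\theta-1)/2}$ and
$|v_r/r|\le\|v_{rr}\|_\infty\le Ct^{\theta/2-1}$. Split the one-dimensional heat
integral at distance $r/2$ from the origin. For $n=0,1$ and $0<s<t$ we get
\[
\big|\partial_r^ne^{(t-s)\partial_r^2}(v_r/r)(s,\cdot)\big|(r)
\le Cr^{-1}(t-s)^{-n/2}\,t^{1/2}s^{\theta/2-1}.
\]
By Duhamel's formula,
$|\partial_r^n(v-e^{t\partial_r^2}U)|\le Cr^{-1}t^{(1+\theta-n)/2}$. For $t\ge r$ we
use instead that the left side is at most $C$. Integrating against $t^{-1-\alpha}$ and
using $\theta>\sigma$, we obtain the bound $Cr^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lobs}]
The constraint set is nonempty, closed and convex. So the minimizer exists and is
unique, and it is radial for radial data. Let $\varphi:=(L+k)^{-1}\Psi$. The maximum
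principle gives $\|\varphi\|_\infty\le\|\Psi\|_\infty/k$. From
$\varphi=L^{-1}(\Psi-k\varphi)$ and \eqref{sch}, used first with exponent $0$, we get
$[\varphi]_{\sigma+\tau}\le C_{\kappa,k}\|\Psi\|_{C^\tau}$. The function $u-\varphi$
minimizes $\langle(L+k)v,v\rangle$ between $\un u-\varphi$ and $\ov u-\varphi$.

Let $v_1,v_2$ be two such minimizers whose obstacles differ by at most $\lambda$, and
put $\psi:=(v_1-v_2-\lambda)_+$. Then $v_1-\psi$ and $v_2+\psi$ are admissible in the
respective problems. Adding the two variational inequalities gives
\[
0\ge\langle(L+k)(v_1-v_2),\psi\rangle\ge\langle(L+k)\psi,\psi\rangle .
\]
So $\psi=0$, and by symmetry $\|v_1-v_2\|_\infty\le\lambda$. This proves (i).
Applied to translates, it proves (ii). Under the assumption of (iii), $Lu$ is
continuous by (ii), and the claim is the variational inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lchain}]
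Let $d_n\ge0$ be the gap between $I_n$ and $I_{n+1}$. Put $n^*:=\min\{n,m-n\}$,
$\tau_n:=D^{-2-\sigma}n^*/m$ and $p:=1/(2+\sigma)$. For $i<l$, the quantity
$e_{il}:=\sigma\int_{I_i}\int_{I_l}|x-y|^{-1-\sigma}$ is a finite, strictly convex
function of $\operatorname{dist}(I_i,I_l)$. Its derivative is $-\pi_{il}$, where
\[
\pi_{il}:=\sigma(1+\sigma)\int_{I_i}\int_{I_l}|x-y|^{-2-\sigma}\rd x\rd y ,
\]
and $\pi_{il}=\infty$ at distance zero. Hence $\sum_{i<l}e_{il}+\sum_n\tau_nd_n$ has
a unique minimizer $(d_n)$. It depends continuously on $(w_n)$, has positive entries,
and satisfies
\begin{equation}\label{ten}
\sum_{i\le n<l}\pi_{il}=\tau_n .
\end{equation}
Consequently
\[
E_n(x_n+w_n)-E_n(x_n)=\sum_{i<n}\pi_{in}-\sum_{l>n}\pi_{nl}=\tau_{n-1}-\tau_n,
\]
which is at most $1/m$ in absolute value.

From $c(d_n+6)^{-2-\sigma}\le\pi_{n,n+1}\le\tau_n$ we get
$d_n\ge c\tau_n^{-p}\ge cD$ for large $D$. For the upper bound, note that
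\eqref{ten} contains at most $\min\{s,n^*\}$ pairs with $l-i=s$. Each of the $s$ gaps
between such a pair is at least $c(\tau_n(1+s/n^*))^{-p}$. These pairs thus
contribute at most
\[
C\min\{s,n^*\}(1+s/n^*)s^{-2-\sigma}\tau_n\le Cs^{-1-\sigma}\tau_n .
\]
Choose $s_1=s_1(\sigma)$ so that the pairs with $s>s_1$ contribute at most
$\tau_n/2$. Then $\tau_n/2\le Cs_1^2d_n^{-2-\sigma}$, that is,
$d_n\le CD(m/n^*)^p$. Since $p<1$, we conclude that $\sum_nd_n\le CDm$.
\end{proof}

\end{document}
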